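\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{Msatz}{Modulsatz}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\di}{\partial}
\newcommand{\sm}{\smallsetminus}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Bf}{\mathbf f}

\begin{document}

\title{A short proof of the linear growth of parapuzzle moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A parameter $c$ of the Mandelbrot set lying in a Misiurewicz wake is surrounded by a principal nest of parapuzzle pieces $\Delta^0(c)\supset\Delta^1(c)\supset\dots$. This note gives a short proof of the following theorem of Lyubich \cite{L2}.

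\begin{thmA}
The moduli $\mod(\Delta^l(c)\sm\Delta^{l+1}(c))$ are bounded below by $Bl$, with the same $B>0$ throughout the wake. (The full statement, for quadratic-like families, is in \S\ref{para}.)
\end{thmA}

This is the geometric ingredient in the theorem of Lyubich, Martens and Nowicki on absolutely continuous invariant measures for typical real quadratics \cite{L2,MN}.

The known proof has two layers. The first is the linear growth of the \emph{dynamical} moduli \cite[\S\S4--6]{L1}. It involves asymmetric moduli, a separate treatment of central cascades, and a study of the hyperbolic distances between puzzle pieces and of their shapes. The second layer \cite{L2} carries this result to the parameter plane by quasi-conformal holonomy, whose dilatation is controlled by pseudo-conjugacies taken from rigidity theory. We use neither layer, and prove both growth statements from classical facts.

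In the dynamical plane we separate any two landing domains by two disjoint puzzle pieces and add up the two resulting moduli. A short induction, which does not distinguish central returns from non-central ones, shows that this sum does not decrease. It grows because a domain on which a map of bounded degree is nearly round cannot have most of its area removed without changing the image (Lemma~\ref{gain}). This one lemma replaces the study of distances and shapes. The argument does not require a connected Julia set, so the estimate holds at \emph{every} point of a parapuzzle piece. The Maximum Principle then carries it to the parameter plane.

Several of the ideas are borrowed. The general plan is to build a monotone quantity from separating annuli, and to gain where lack of roundness makes the Gr\"otzsch inequality strict. It is due to Lyubich \cite{L1} (partly with Kahn) and, for real maps, to Graczyk and \'Swi\c atek \cite{GS1,GS2}. For a purely real approach see Shen \cite{S}. The closest work on the parameter side is that of Avila, Lyubich and Shen. Lemma~\ref{diag} is a quantitative form of their Lemmas 2.1 and 2.2(1) in \cite{ALS}, and the subdivision used in \S\ref{proofA} comes from their Lemma 2.2(2). The main new points are Lemma~\ref{gain} and the induction of \S\ref{dyn}.

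The two analytic lemmas are proved in \S\ref{back}, and the nests are constructed in \S\ref{comb}. We estimate the dynamical moduli in \S\ref{dyn} and prove Theorem~A in \S\ref{para}. In \S\ref{meas} we recall its use in the real family.

\section{Background}\label{back}

\subsection{Notations and terminology}
A \emph{disc} is a Jordan domain, $\D$ is the unit disc, and $\mod\{r<|z|<R\}=\log(R/r)$. If $A$ is a disc or a closed arc contained in a disc $B$, we put
$$[B,A]=\mod(B\sm\bar A)\ \text{ if }\bar A\subset B,\qquad [B,A]=0\ \text{ otherwise}.$$
We use the following standard facts freely (see \cite{A}).
\begin{itemize}
\item[(M1)] $[C,A]\ge[C,B]+[B,A]$ for $A\subset B\subset C$.
\item[(M2)] If $F:B'\to B$ is a branched covering of degree $d$ and $F(A')\subset A$, then $[B',A']\ge[B,A]/d$. Equality holds if $F:A'\to A$ is also a branched covering of degree $d$.
\item[(M3)] If $[B,A]\ge m>0$, then $\dist(A,\di B)\ge c(m)\diam A$ with $c(m)>0$. If moreover $m\ge\log32$, then $|a-b|\le32e^{-m}\dist(a,\di B)$ for all $a,b\in\bar A$.
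\end{itemize}
The last estimate comes from Teichm\"uller's bound $e^m\le16\,(1+\dist(a,\di B)/|a-b|)$.

\subsection{A strict Gr\"otzsch inequality}
We need one more theorem of Teichm\"uller (\cite[\S4]{T}, see also \cite{ABP}).

\begin{Msatz}
For every $\eps>0$ there is a $\delta>0$ with the following property. Let $A'$ and $A''$ be disjoint essential annuli in $\{r<|z|<R\}$, with $A'$ the inner one, and let $\mod A'+\mod A''\ge\log(R/r)-\delta$. Then every point $z$ separated from $0$ by $A'$ and from $\infty$ by $A''$ satisfies
$$\log r+\mod A'-\eps\le\log|z|\le\log R-\mod A''+\eps.$$
\end{Msatz}

\begin{lem}\label{gain}
Let $X\subset R\subset V\subset\Omega\subset P$ be discs with $[V,X]\ge\nu$ and $[\Omega,V]\ge\nu$, where $\nu>0$. Suppose that a holomorphic function $F$ on $\Omega$ takes no value more than $16$ times, and that $F(V\sm R)=F(V)$. Then
$$[P,X]\ge[P,V]+[R,X]+\delta,\qquad\text{where }\delta=\delta(\nu)>0.$$
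\end{lem}

\begin{proof}
If $[R,X]\le\nu/2$, then (M1) gives the claim with $\delta=\nu/2$. So suppose that there is a sequence of configurations with $[R,X]>\nu/2$ and $[P,X]-[P,V]-[R,X]\to0$.

Uniformize $P\sm\bar X$ by a round annulus in the $\zeta$-plane, so that $\di X$ becomes the inner circle $\log|\zeta|=-[R,X]$. By the Modulsatz, $\bar V\sm R$ lies in the ring $|\log|\zeta||\le\eps$, where $\eps\to0$ along the sequence. The part of the annulus inside this ring belongs to $R$. By (M3) in the $\zeta$-plane, $\Omega$ eventually contains a fixed ring $A=\{|\log|\zeta||<c\}$. Regard $F$ as a function on $A$. Compose it with an affine map so that $F(1)=0$ and $\max|F|=1$ on $\{|\log|\zeta||\le c/2\}$.

Pass to a subsequence along which the solutions of $F=0$ and of $F=1$ converge to a finite set. By Montel's Theorem, a further subsequence of the functions $F$ converges off this set. The limit $F_\infty$ is finite by the normalization. By the Maximum Principle the convergence is locally uniform on all of $A$, so $F_\infty$ is not constant.

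Every value of $F$ on $R$ is also taken on $V\sm R$. In the limit we obtain $F_\infty(A\cap\D)\subset F_\infty(\di\D)$. But the former set is open, while the latter has zero area.
\end{proof}

\subsection{Winding number}
A disc $U$ \emph{moves} over a parameter domain if we are given a holomorphic motion $h_\la$ of $\di U$. Then $U_\la$ denotes the disc bounded by $h_\la(\di U)$, and the functions $\la\mapsto h_\la(z)$ are the \emph{leaves} of $\di U$. Recall that holomorphic motions are jointly continuous \cite{MSS}.

Let $\Delta$ be a disc, and let $U$ move over a neighborhood of $\bar\Delta$. A function $\phi$ holomorphic near $\bar\Delta$ is a \emph{diagonal of $U$ over $\Delta$} if:
\begin{itemize}
\item $\phi(\la)\in U_\la$ for $\la\in\Delta$, and $\phi(\la)\in\di U_\la$ for $\la\in\di\Delta$;
\item $\phi-a$ winds once about $0$ along $\di\Delta$, for some (hence any) continuous section $a(\la)\in U_\la$, $\la\in\bar\Delta$.
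\end{itemize}
A holomorphic family of conformal isomorphisms between moving discs, defined up to the boundary, takes diagonals to diagonals.

\begin{lem}\label{diag}
Let $\phi$ be a diagonal of $U$ over $\Delta$. Let a disc $L$ move over $\Delta$, with $L_\la\subset U_\la$ and $\inf_\la\dist(L_\la,\di U_\la)>0$. Put $\Delta[L]=\{\la\in\Delta:\phi(\la)\in L_\la\}$.
\begin{itemize}
\item[(i)] For every leaf $a$ of $\di L$, the function $\phi-a$ has exactly one zero $\la_a$, and it is simple. The set $\Delta[L]\Subset\Delta$ is a disc whose boundary consists of these zeros, and $\phi$ is a diagonal of $L$ over it.
\item[(ii)] Let $a,b$ be leaves of $\di L$ with $|a(\la)-b(\la)|\le\eps\dist(a(\la),\di U_\la)$ on $\Delta$. If $\tau:(\Delta,\la_a)\to(\D,0)$ is a Riemann map, then $|\tau(\la_b)|\le\eps$.
\item[(iii)] $[\Delta,\Delta[L]]\ge\inf_\la[U_\la,L_\la]-\log32$.
\end{itemize}
\end{lem}

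\begin{proof}
(i) Uniformizing the fibers identifies the tube $\{(\la,z):\la\in\bar\Delta,\ z\in U_\la\}$ with $\bar\Delta\times\D$. The graph of a continuous section $a(\la)\in\bar L_\la$ is relatively compact in the tube, while the graph of $\phi$ leaves every compact subset as $\la\to\di\Delta$. Hence $\phi-a$ winds once about $0$ along curves close to $\di\Delta$.

When $a$ is a leaf, the Argument Principle gives $\la_a$. This point depends continuously and injectively on the leaf, so $\gamma=\{\la:\phi(\la)\in\di L_\la\}$ is a Jordan curve in $\Delta$. On each side of $\gamma$ the condition $\phi(\la)\in L_\la$ holds everywhere or nowhere, and it fails near $\di\Delta$. So for a continuous section $a(\la)\in L_\la$, the function $\phi-a$ has no zeros on or outside $\gamma$. It therefore winds once along $\gamma$ and vanishes inside. This proves (i).

(ii) The function
$$H=\tau\cdot\frac{b-a}{\phi-a}$$
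is holomorphic in $\Delta$. As $\la\to\di\Delta$ we have $\dist(\phi(\la),\di U_\la)\to0$, so that $|\phi-a|\ge(1-o(1))\dist(a,\di U_\la)$. By the Maximum Principle, $|H|\le\eps$. But $H(\la_b)=\tau(\la_b)$.

(iii) Let $m$ be the infimum; we may assume $m>\log32$. By (M3) and (ii), $\tau$ maps $\Delta[L]$ into $\{|z|\le32e^{-m}\}$.
\end{proof}

\section{Parapuzzle combinatorics}\label{comb}

This section contains nothing new. We include the arguments in order to be independent of \cite{L1,L2}.

\subsection{Quadratic-like families and wakes}\label{wakes}
Let $\Bf=\{f_\la\}_{\la\in D}$ be a proper Douady--Hubbard (DH) quadratic-like family with winding number one and critical point $0$. Let $M(\Bf)$ be its Mandelbrot set. As in \cite{L2}, the family comes with \emph{tubings} $\omega_\la$. These are equivariant quasi-conformal maps of the fundamental annuli onto $\{2\le|z|\le4\}$, such that $\omega_\la^{-1}(z)$ is holomorphic in $\la$. They define external coordinates in the dynamical planes. The external coordinates of $\la\notin M(\Bf)$ are those of $f_\la(0)$.

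The rays landing at the $\alpha$-fixed point cut the range of $f=f_\la$ into the (open) \emph{pieces} of depth $0$. The components of their $f^d$-preimages are the pieces of depth $d$. Any two pieces are either disjoint or nested, the deeper one lying inside. A piece is \emph{critical} if it contains $0$. A piece of positive depth is mapped by $f$ onto a piece, with degree two if it is critical and univalently otherwise. None of this requires a connected Julia set.

Fix a (truncated) Misiurewicz wake $O\Subset D$. We use only its classical description (see \cite{DH1,DH2,H} and \cite[\S3]{ALS}).
\begin{itemize}
\item[(W1)] The map $f_\la$ is conjugate to $z^2+\chi(\la)$ by a map that preserves external coordinates and has the same dilatation as $\omega_\la$. The straightening $\chi$ takes $O$ homeomorphically onto a wake of the quadratic family, which we call the \emph{type} of $O$.
\item[(W2)] $O$ is a disc. The pieces of depth $0$ and $1$ move over a neighborhood of $\bar O$, and the leaves have constant external coordinates.
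\item[(W3)] Let $Y$ be the critical piece of depth $0$. There are a non-critical piece $Z\Subset Y$ of depth $1$ and a time $r_0$ such that, for $\la\in O$, the critical orbit first enters $Z_\la$ at time $r_0$. As $\la$ goes once around $\di O$, the external coordinates of $f_\la^{r_0}(0)$ run once through those of $\di Z$. Thus $\la\mapsto f_\la^{r_0}(0)$ is a diagonal of $Z$ over $O$.
\end{itemize}
Let $K$ bound the dilatation of $\omega_\la$ for $\la\in O$. It is finite by the $\la$-lemma \cite{MSS}.

\subsection{Principal nest}\label{nest}
Let $f=f_\la$ with $\la\in O$, and put $V^{-1}=Z$. For $n\ge0$, let $r_n$ be the first positive time at which the critical orbit enters $V^{n-1}$, and let $V^n\ni0$ be the corresponding pull-back of $V^{n-1}$. The nest may be finite; all statements below concern the levels that are defined.

For $0<i<r_n$ the piece $f^i(V^n)$ is non-critical, by minimality of $r_n$. Being less deep than $V^n$, it is disjoint from $V^n$. In particular, $g_n=f^{r_n}:V^n\to V^{n-1}$ has degree two. A level $n\ge1$ is \emph{central} if $g_n(0)\in V^n$. In this case $r_{n+1}=r_n$, and otherwise $r_{n+1}>r_n$. We count $0$ as non-central and list the non-central levels as
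$$0=n_0<n_1<n_2<\dots$$

The \emph{landing domains} of $V^n$ are its pull-backs along orbits up to their first entry to $V^n$ (at a time $\ge0$). They are pairwise disjoint pieces, each mapped univalently onto $V^n$. Similarly, the first return map $G$ to $V^n$ is defined on disjoint \emph{return domains} $V_j\subset V^n$. It has degree two on $V_0=V^{n+1}$ and is univalent on the others. Each $L_j=g_n(V_j)$ is a landing domain of $V^n$ contained in $V^{n-1}$. Moreover, $g_n(0)\in L_0$ and $V_0=g_n^{-1}(L_0)$, so $L_j\ne L_0$ for $j\ne0$.

Let $L\subset V^n$ be a landing domain of $V^{n+1}$ other than $V^{n+1}$. Its landing map is a composition of univalent branches of $G$. So it extends to a conformal isomorphism
\begin{equation}\label{W}
(W(L),L)\to(V^n,V^{n+1}),\qquad\text{where }W(L)\subset V_j\text{ for some }j\ne0.
\end{equation}

\begin{lem}\label{ext}
Let $n\ge1$, and let $k$ be the largest non-central level smaller than $n$. Every branch $V_j\to V^n$ of the return map extends to a map of degree at most two from a piece $\hat V_j$ onto $V^k$. If $n$ is non-central, then $\hat V_0\subset V^n$.
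\end{lem}

\begin{proof}
Let $g=f^r:V^{k+1}\to V^k$, where $r=r_{k+1}=\dots=r_n$. Then $V^i=g^{-1}(V^{i-1})$ for $k<i\le n$. Pull $V^k$ back along the orbit of $V_j$. We claim that the intermediate pull-backs are non-critical.

Otherwise there are a critical piece $X$ with $f^t(X)=V^k$, $t\ge1$, and a point $x\in X$ that first enters $V^n$ at time $t$. Since $X\supsetneq V^n$, we have $t<(n-k)r$. Before time $(n-k)r$ the critical orbit visits $V^k$ only at multiples of $r$. So $t=ir$ and $X=V^{k+i}$. But then $g^{i-1}(x)\in g^{-1}(V^n)\subset V^n$, which is too early.

If $n$ is non-central, then $r_n<r_{n+1}$, so $f^{r_n}(\hat V_0)$ is non-critical by the claim. As $f^{r_n}(V^n)$ is critical, $\hat V_0$ cannot contain $V^n$.
\end{proof}

\subsection{Principal parapuzzle nest}\label{paranest}
Fix $*\in M(\Bf)\cap O$. Pieces written without the subscript $\la$ will be those of $f=f_*$.

\begin{lem}\label{move}
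Let $V$ be the critical piece of depth $d\ge1$, and let $\Delta\subset O$ be a disc containing $*$. Suppose that $0$ lies in a piece of $f_\la$ of depth $d$ for every $\la\in\Delta$. Then all pieces of depth $\le d$ move over $\Delta$, compatibly with the dynamics. So do their pull-backs along orbits that avoid $V$ before arrival. Inclusions and degrees of maps between these pieces do not depend on $\la$.
\end{lem}

\begin{proof}
The motion of a piece lifts to its preimages if the critical value stays off its boundary, and then each preimage stays critical or stays non-critical. This applies to all pieces of depth $<d$. Two moving pieces are nested or disjoint for each $\la$. Both conditions are closed in $\la$, so they persist.

If a piece $X$ is disjoint from $V$, then $f(X)$ is disjoint from $f(V)$. So if $f(X)$ moves, the critical value stays off its closure, and $X$ moves as well.
\end{proof}

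The distance hypothesis of Lemma~\ref{diag} always holds for moving pieces $L\subsetneq U$ such that $f^t(L)=Z$ for some $t$. Indeed, the corresponding pull-back of $Y$ lies between $L$ and $U$. The sets $\{(\la,z):f_\la^t(z)\in\bar Z_\la\}$ and $\{(\la,z):f_\la^t(z)\in\di Y_\la\}$, taken over $\bar O$, are compact and disjoint, so they are a positive distance apart.

We now construct discs $\Delta_n\ni*$ such that
\begin{equation}\label{phin}
\phi_n(\la)=f_\la^{r_n}(0)\ \text{ is a diagonal of }V^{n-1}\text{ over }\Delta_n.
\end{equation}
By (W3) we can take $\Delta_0=O$. Given \eqref{phin}, Lemma~\ref{move} applies to $V^n$ over $\Delta_n$. So the landing domain $L_0\ni\phi_n(*)$ of $V^n$ moves over $\Delta_n$, and we put $\Delta_{n+1}=\Delta_n[L_0]$. By Lemma~\ref{diag}(i), $\phi_n$ is a diagonal of $L_0$ over $\Delta_{n+1}$. The landing map takes it to the diagonal $\phi_{n+1}$ of $V^n$.

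By Lemma~\ref{move}, for every $\la\in\Delta_n$ the principal nest of $f_\la$ begins with $V^0_\la\supset\dots\supset V^n_\la$, and has the same times $r_0,\dots,r_n$.

The \emph{principal parapuzzle nest} of \cite{L2} keeps one of these discs for each central cascade. Its pieces and their \emph{central subtiles} are
$$\Delta^l(*)=\Delta_{n_l+1},\qquad
\Pi^l(*)=\{\la\in\Delta^l(*):\ \phi_{n_l+1}(\la)\in V_\la^{n_l+1}\}.$$

\section{Puzzle geometry}\label{dyn}

In this section $f=f_\la$ for an arbitrary $\la\in O$, and $m_n=[V^n,V^{n+1}]$.

\begin{thm}\label{growth}
If $m_0\ge4\mu>0$, then $m_{n_l}\ge\beta(l+1)$, where $\beta>0$ depends only on $\mu$.
\end{thm}

\subsection{A priori bound on the moduli}
A \emph{separation} of two disjoint pieces $L,L'$ is a pair of disjoint pieces $P\supset L$, $P'\supset L'$ such that $0\notin(P\sm L)\cup(P'\sm L')$. Its \emph{weights} are $[P,L]$ and $[P',L']$, and its \emph{size} is their sum.

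Any piece $W$ containing both $L$ and $L'$ also contains $P$ and $P'$. Hence, if a positive iterate of $f$ is univalent on $W$, every separation of the images of $L,L'$ pulls back to a separation of $L,L'$. The latter has the same weights and consists of non-critical pieces.

For $n\ge1$, consider the following property.
\begin{itemize}
\item[$S_n(s)$:] Any two distinct landing domains of $V^n$ contained in $V^{n-1}$ have a separation of size at least $s$.
\end{itemize}

\begin{lem}\label{mono}
$S_1(m_0)$ holds, and $S_n(s)$ implies $S_{n+1}(s)$.
\end{lem}

\begin{proof}
Let $L,L'\subset V^n$ be distinct landing domains of $V^{n+1}$. If they lie in the same return domain $V_j$, then $j\ne0$, and it is enough to separate $G(L)$ and $G(L')$. Since this shortens the landing times, we may assume that
$$L\subset V_i,\qquad L'\subset V_j,\qquad i\ne j,\quad j\ne0.$$
By \eqref{W}, $[V_j,L']\ge m_n$. Likewise $[V_i,L]\ge m_n$ if $i\ne0$, while $L=V_0$ if $i=0$. For $n=0$, the separation $(V_i,V_j)$ gives $S_1(m_0)$. Now let $n\ge1$ and assume $S_n(s)$.

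\smallskip\noindent
\emph{Case 1: some non-critical piece contains both $V_i$ and $V_j$.} This piece lies in $V^n$, and $g_n$ is univalent on it. Pull back a separation of $L_i,L_j$ of size $\ge s$. As a separation of $L,L'$, it has size at least $s+2m_n$.

\smallskip\noindent
\emph{Case 2: there is no such piece.} Take a separation $(Q,Q')$ of $L_0,L_j$ with weights $a,b$, where $a+b\ge s$. Let $P_0=g_n^{-1}(Q)$, and let $P'$ be the component of $g_n^{-1}(Q')$ containing $V_j$. As $g_n(0)\in L_0$, the piece $P'$ is non-critical, and
$$[P_0,V_0]=a/2\le m_n,\qquad[P',V_j]=b.$$
By the assumption of this case, $P'$ is disjoint from $V_i$. Put $P=P_0$ if $i=0$, and $P=V_i$ otherwise. Then $(P,P')$ is a separation of $L,L'$, and
\begin{equation}\label{weights}
[P,L]\ge a/2,\qquad[P',L']\ge b+a/2.
\end{equation}
So its size is at least $a+b\ge s$.
\end{proof}

Let $n\ge1$. By \eqref{W} at the previous level, $[V^{n-1},L_0]\ge m_{n-1}$ (with equality if $L_0=V^n$). Hence
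\begin{equation}\label{half}
2m_n=[V^{n-1},L_0]\ge m_{n-1}.
\end{equation}
If $n$ is non-central, then $L_0\ne V^n$, and any separation of these two domains has size at most $2m_n+m_{n-1}\le4m_n$. Thus
\begin{equation}\label{quarter}
S_n(s)\ \text{ implies }\ m_n\ge s/4\quad\text{for non-central }n.
\end{equation}
Assume from now on that $m_0\ge4\mu$. Then $S_n(4\mu)$ holds for all $n\ge1$, and $m_n\ge\mu$ at all non-central levels.

\subsection{Growth of the moduli}

\begin{lem}\label{step}
There is a $\delta=\delta(\mu)>0$ such that $S_n(s)$ implies $S_{n+2}(s+\delta)$ whenever $n\ge2$ is non-central and $s\ge4\mu$.
\end{lem}

\begin{proof}
We run the construction of Lemma~\ref{mono} at level $k=n$ and then at level $k=n+1$, keeping its notation. By \eqref{half}, $m_k\ge\mu/2$ at both levels. So Case~1 increases the size by at least $\mu$, and we will take $\delta\le\mu$.

Put $T=f(V^{n-1})$. If an iterate of $f$ maps a piece $V$ onto $T$, call a set $R\subset V$ \emph{superfluous in $V$} if this iterate still maps $V\sm R$ onto $T$. Subsets of superfluous sets are superfluous, and so are their preimages under iterates $V'\to V$. Since $f$ is two-to-one on a critical piece and injective on a non-critical one, every non-critical piece contained in $V^{n-1}$, $V^n$ or $V^{n+1}$ is superfluous there.

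\smallskip\noindent
\emph{Claim. Suppose that in Case~2 at level $k$ we have $b\ge\mu$, and $Q$ is superfluous in $V^{k-1}$. Then $(P,P')$ has size at least $a+b+\delta$.}
\smallskip

Let $R\subset W(L')\subset V_j$ be the preimage of $P_0$ under the isomorphism \eqref{W}, so that $[R,L']=a/2$. The image $G(R)$ is either $P_0=g_k^{-1}(Q)$ or a subset of a non-critical return domain. In both cases it is superfluous in $V^k$. Hence $R$ is superfluous in $V_j$.

The iterate $F:V_j\to T$ is $f\circ g_n\circ G$ if $k=n$, and $f\circ g_n\circ g_{n+1}\circ G$ if $k=n+1$. Each factor other than $f$ is a branch of the return map to some $V^p$, $p\ge1$. By Lemma~\ref{ext}, it extends with degree $\le2$ onto a piece $V^q$, where $q<p$ is non-central; in particular $[V^q,V^p]\ge\mu$.

Start with the extended range of $g_n$ and pull it back through these factors. Before each pull-back, replace the current piece by the extended range of the next factor if the latter is smaller. We obtain a piece $\Omega\supset V_j$ with $[\Omega,V_j]\ge\mu/8$, on which $F$ has degree at most $16$. If $P'\subset\Omega$, replace $\Omega$ by $P'$; this is harmless since $[P',V_j]=b\ge\mu$. Finally, $[V_j,L']\ge m_k\ge\mu/2$. So Lemma~\ref{gain} applies to $L'\subset R\subset V_j\subset\Omega\subset P'$ with $\nu=\mu/8$, and gives
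$$[P',L']\ge b+a/2+\delta.$$
Together with $[P,L]\ge a/2$, this proves the Claim.

\smallskip
Consider Case~2 at level $n$. Since $n$ is non-central, $L_0$ is non-critical, and hence so is $Q$. Therefore $Q$ is superfluous in $V^{n-1}$. If $b\ge\mu$, the Claim applies. If $b<\mu$, then $a>3\mu$, and both weights in \eqref{weights} exceed $\mu$. Moreover, every separating piece produced at this level is either non-critical or of the form $g_n^{-1}(Q)$, so it is superfluous in $V^n$.

Thus any two distinct landing domains of $V^{n+1}$ in $V^n$ have a separation of one of two kinds:
\begin{itemize}
\item its size is at least $s+\delta$; or
\item its size is at least $s$, both weights are at least $\mu$, and both pieces are superfluous in $V^n$.
\end{itemize}
Use these separations at level $n+1$. In Case~2, one of the first kind yields size $\ge s+\delta$ by \eqref{weights}, and one of the second kind does so by the Claim.
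\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Since $n_{l+2}\ge n_l+2$, Lemmas \ref{mono} and \ref{step} give $S_{n_l}(4\mu+j\delta)$ for $l\ge2j+2$. By \eqref{quarter}, $m_{n_l}\ge\mu+j\delta/4$ for these $l$. Also $m_{n_l}\ge\mu$ for $l=0,1$.
\end{proof}

\section{Parapuzzle geometry}\label{para}

Here is the full statement of the theorem.

\begin{thmA}
Let $\Bf$ be a proper DH quadratic-like family over $D$ with winding number one, and let $O\subset D$ be a Misiurewicz wake. There is a $B>0$ such that for all $*\in M(\Bf)\cap O$ and all $l\ge0$ for which the pieces are defined,
$$\mod(\Delta^l(*)\sm\Delta^{l+1}(*))\ge B(l+1)\quad\text{and}\quad
\mod(\Delta^l(*)\sm\Pi^l(*))\ge B(l+1).$$
The constant $B$ depends only on the type of $O$ and on the dilatation bound $K$.
\end{thmA}

\noindent\textbf{Remark.} In \cite{L2} the constant is said to depend on $O$ and on $\mod(\Bf)$, the infimum of the moduli of the fundamental annuli. Since the puzzle depends on the tubings, this presupposes the usual convention that their dilatation is controlled by the modulus (compare \cite[\S\S2, 4]{L1}). Under that convention $K$ is bounded in terms of $O$ and $\mod(\Bf)$, and we obtain the same dependence. For the quadratic family, $K=1$.
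\smallskip

Below, all constants may depend on the type of $O$ and on $K$, but not on $*$.

\subsection{Initial annulus and its pull-backs}

\begin{lem}\label{initial}
There is a constant $c>0$ such that $[Y_\la,Z_\la]\ge c$ for all $\la\in O$. For every $m>0$, the curve $\di Z$ can be cut into $N=N(m)$ closed arcs $I$ such that $[Y_\la,I_\la]\ge m$ for all $\la\in O$.
\end{lem}

\begin{proof}
In the quadratic family this follows from the compactness of $\bar O$ and the uniform continuity of the motion in (W2). The conjugacies in (W1) respect the leaves and change moduli by a factor of at most $K$.
\end{proof}

\begin{lem}\label{degree}
For every $l$ there are pieces $V^{n_l+1}\subset E\subset E'\subset V^{n_l}$ and an iterate of $f$ that maps $(E',E)$ onto $(Y,Z)$ with degree at most $d_l=2^{r_0+1+l}$ on $E'$.
\end{lem}

\begin{proof}
For $l=0$, take $E=V^1$ and the iterate $f^{r_1+r_0}$, so that the depth of $E'$ is one less than that of $V^1$. For $0<i<r_1$ the piece $f^i(E')$ is at least as deep as $V^0$ and contains the point $f^i(0)\notin V^0$. So it is non-critical, and the degree is at most $2^{r_0+1}$.

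To pass from $l$ to $l+1$, pull $E$ and $E'$ back by the double covering $\hat V_0\to V^{n_l}$ given by Lemma~\ref{ext} for $n=n_{l+1}$. The new pieces lie in $\hat V_0\subset V^n$. They contain $V^{n+1}$ because $E\supset V^n$.
\end{proof}

\subsection{Proof of Theorem A}\label{proofA}
Fix $l$, and put $n=n_l$, $U=V^n$, $V=V^{n+1}$. By Lemma~\ref{initial} and the case $l=0$ of Lemma~\ref{degree}, we have $[V^0_\la,V^1_\la]\ge c/d_0$ for all $\la\in\Delta^l$. All these maps $f_\la$ share the non-central levels $n_0,\dots,n_l$. So Theorem~\ref{growth} gives
\begin{equation}\label{all}
[U_\la,V_\la]\ge\beta(l+1)\qquad\text{for all }\la\in\Delta^l.
\end{equation}

Let $\psi$ be any diagonal of $U$ over a disc $\Lambda\subset\Delta^l$, and let $\Lambda[V]=\{\la\in\Lambda:\psi(\la)\in V_\la\}$. We will show that
\begin{equation}\label{main}
[\Lambda,\Lambda[V]]\ge B(l+1).
\end{equation}
By \eqref{all} and Lemma~\ref{diag}(iii), the left-hand side is at least $\beta(l+1)-\log32$. This settles all but finitely many $l$. It remains to find a positive lower bound that is allowed to depend on $l$.

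Take $E\subset E'$ from Lemma~\ref{degree}; they move over $\Delta^l$ by Lemma~\ref{move}. Cut $\di Z$ into $N=N(d_l\log64)$ arcs as in Lemma~\ref{initial}. Their lifts cut $\di E$ into at most $d_lN$ arcs $J$, and $[U_\la,J_\la]\ge[E'_\la,J_\la]\ge\log64$ by (M2). By (M3), any two leaves of the same arc satisfy the hypothesis of Lemma~\ref{diag}(ii) with $\eps=1/2$. Thus the curve $\di\Lambda[E]$ consists of at most $d_lN$ arcs, each of hyperbolic diameter at most $\log3$ in $\Lambda$. So $\Lambda[V]\subset\Lambda[E]$ lies in a hyperbolic disc of radius $d_lN\log3$, and \eqref{main} follows.

Taking $\Lambda=\Delta^l$ and $\psi=\phi_{n+1}$ in \eqref{main}, we obtain the inequality for $\Pi^l$.

If level $n+1$ is central, then $\Delta^{l+1}\subset\Delta_{n+2}=\Pi^l$, and the inequality for $\Delta^{l+1}$ follows. Otherwise $\Delta^{l+1}=\Delta^l[L]$, where $L\ne V$ is the landing domain of $V$ containing $\phi_{n+1}(*)$. Consider the isomorphism $f^t:(W(L),L)\to(U,V)$ of \eqref{W}. By Lemma~\ref{move}, $W(L)$ moves over $\Delta^l$. By Lemma~\ref{diag}(i), $\psi(\la)=f_\la^t(\phi_{n+1}(\la))$ is a diagonal of $U$ over $\Lambda=\Delta^l[W(L)]$. For this diagonal $\Lambda[V]=\Delta^{l+1}$, so \eqref{main} completes the proof. \qed

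\section{Application to the measure problem}\label{meas}

Let us finish by recalling how Theorem~A is used in \cite{L2}.

\begin{cor}
Let $O$ be a Misiurewicz wake of the quadratic family. For almost every $c\in O\cap\R$ whose principal parapuzzle nest is infinite, only finitely many levels are central.
\end{cor}

\begin{proof}
Let $l$ be large, and let $c\in\Pi^l(c)$ be real. By Theorem~A and (M3),
$$\length(\Pi^l(c)\cap\R)\le32e^{-Bl}\length(\Delta^l(c)\cap\R).$$
Distinct pieces $\Delta^l$ with the same $l$ are disjoint, so the set of such $c$ has length $O(e^{-Bl})$. By the Borel--Cantelli Lemma, almost every $c$ lies in only finitely many $\Pi^l(c)$. For such $c$ we have $n_{l+1}=n_l+1$ for all large $l$.
\end{proof}

The passage from this property to absolutely continuous invariant measures is carried out in \cite{L2,MN}.

\end{document}
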